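\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{con}{Condition}[section]
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{remark}{Remark}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\X}{\mathbb{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Var}{\operatorname{Var}}

\title{Large Deviations for SPDEs with Unbounded Jump Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a large deviation principle for stochastic evolution equations driven by Brownian motions and Poisson random measures, with noise coefficients that may depend on the gradient of the solution. The jump coefficient has to satisfy an exponential form of the parabolicity condition. For affine jump coefficients, and for nonlinear ones comparable to them, our hypotheses are necessary and sufficient. For Poisson noise of finite intensity with bounded marks, the exact threshold is the loss of one logarithm of a derivative. In contrast to the Gaussian case, the principle can fail for transport noise.
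\end{abstract}

\section{Introduction}

This paper deals with the small noise asymptotics of the stochastic evolution equation
\begin{equation}\label{SPDE}
X^\epsilon_t=X_0-\int_0^t\A X^\epsilon_s\,ds+\sqrt\epsilon\int_0^t\sigma(s,X^\epsilon_s)\,d\beta(s)
+\epsilon\int_0^t\!\int_\X G(s,X^\epsilon_{s-},v)\,\widetilde N^{\epsilon^{-1}}(ds\,dv)
\end{equation}
in a Gelfand triple $V\subset H\subset V'$. The operator $\A$ is linear and coercive, $\beta$ is a cylindrical Brownian motion, and $\widetilde N^{\epsilon^{-1}}$ is a compensated Poisson random measure with intensity $\epsilon^{-1}dt\,\nu(dv)$. The coefficients $\sigma$ and $G$ need only be defined on the smaller space $V$.

\medskip
Large deviations for (\ref{SPDE}) were obtained in \cite{RZ} for additive noise, and in \cite{SZ,BCD} for multiplicative noise in topologies weaker than that of $H$. Yang, Zhai and Zhang \cite{YZZ} proved the large deviation principle (LDP) on $D([0,T],H)$. They assume that the coefficients are mean-square Lipschitz on $H$, that $\A^*$ has an orthonormal eigenbasis with eigenvalues tending to infinity, and that the growth constant $h_0(t,v)$ and the Lipschitz constant $h_1(t,v)$ of $G(t,\cdot,v):H\to H$ have square-exponential moments. Later work treats nonlinear drifts \cite{XZ,WZZ,GS}. The closest result is that of Wu, Zhai and Zhu \cite{WZZ}, who, for pure jump noise, dispense with compactness and need only one exponential moment of $h_1$; see \cite[Chapter 10]{BD} for finite dimensions. In \cite{YZZ,XZ,WZZ,GS} the map $G(t,\cdot,v)$ is always Lipschitz on $H$. Yet (\ref{SPDE}) is well posed for small $\epsilon$ when the coefficients are merely Lipschitz from $V$ to $H$ \cite{G}, and for $G=0$ the LDP is known in that generality \cite{TV}. It is natural to ask how much of this carries over to jumps.

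\medskip
Our aim is to answer this question. Put $\Phi(s)=e^s-1-s$. The main hypothesis is that, for some $\delta>0$ and some integrable function $K$,
\begin{equation}\label{intro}
\int_\X\Phi\Big(\delta\,\frac{\|G(t,u,v)-G(t,w,v)\|_H}{\|u-w\|_H}\Big)\nu(dv)\le K(t)+\frac{\|u-w\|_V^2}{\|u-w\|_H^2}.
\end{equation}
With $s^2$ in place of $\Phi(s)$, this would be the usual parabolicity condition. We also ask that $G(\cdot,u,\cdot)$ have all exponential moments for each fixed $u\in V$. Under these hypotheses Theorem \ref{main} gives the LDP on $D([0,T],H)\cap L^2([0,T],V)$, with no spectral or compactness assumption. It contains the theorem of \cite{YZZ}, and that of \cite{WZZ} in the case of (\ref{SPDE}). Theorem \ref{iff} is the converse. If $G$ is affine and time independent, or comparable to such a coefficient, then the two hypotheses are necessary: when one of them fails, the LDP fails for a residual set of initial values. For instance, if the noise is one Poisson process and $G(u)=Bu$, then the LDP holds for all $X_0\in H$ if and only if
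$$
\|Bu\|_H\le C\|u\|_H\log\big(e+\|u\|_V/\|u\|_H\big),\qquad 0\ne u\in V.
$$
Example \ref{transport} is a heat equation with transport jump noise and smooth coefficients for which the LDP fails for every initial value. Thus the Gaussian result has no direct analogue for jumps.

The logarithm has a heuristic explanation. A mode with eigenvalue $\lambda$ is damped in time $1/\lambda$. The probability of $m/\epsilon$ jumps in that time is roughly $\exp(-m\log\lambda/\epsilon)$, and if $B$ acts on the mode as a number $b$, these jumps multiply it by about $e^{mb}$.

\medskip
Finally, we indicate what is borrowed and what is left open. Sufficiency is proved by the weak convergence method of \cite{BDM,BCD}, in the form of \cite{MSZ,LSZZ}. Estimating controls by Young's inequality goes back to \cite{BCD}, and auxiliary linear equations are used as in \cite{RZ,BPZ}. The role of exponential moments for the paths of L\'evy processes is classical \cite{M}. The Laplace transform in Lemma \ref{resolvent} is the easy half of Weiss's resolvent test for admissible operators \cite{W}. We do not treat nonlinear drifts, and we do not claim that (\ref{intro}) is necessary for every nonlinear $G$.

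\medskip
Section 2 describes the framework. Section 3 proves the LDP, Section 4 proves the necessity of the hypotheses, and Section 5 contains examples.

\medskip
As to notation, $\|\cdot\|$ is the norm of $H$, and $L_2(H)$ is the space of Hilbert--Schmidt operators on $H$. The space $D([0,T],H)$ carries the Skorokhod topology. We write $\Var_J M$ for the total variation of a path $M$ on $J$. Constants denoted by $C$ may change from line to line.

\section{Preliminaries}

\subsection{Large Deviation Principle}

\begin{dfn}
A \emph{rate function} on a Polish space $\mathbb U$ is a map $I:\mathbb U\to[0,\infty]$ with compact level sets. Random elements $X^\epsilon$ of $\mathbb U$ satisfy the \emph{LDP} with rate function $I$ if, for all closed $F$ and open $O$,
$$
\limsup_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in F)\le-\inf_FI,\qquad
\liminf_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in O)\ge-\inf_OI.
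$$
\end{dfn}

If closed sets $F_n$ decrease to the empty set, then each level set misses some $F_n$. Hence the LDP implies
\begin{equation}\label{nested}
\lim_{n\to\infty}\limsup_{\epsilon\to0}\epsilon\log\PP(X^\epsilon\in F_n)=-\infty.
\end{equation}

\subsection{Poisson Random Measure and Brownian Motion}

Let $\X$ be a locally compact Polish space, and let $\nu$ be a Borel measure on $\X$ that is finite on compact sets. Put $\X_T=[0,T]\times\X$ and $\nu_T=dt\otimes\nu$. We work on the canonical filtered space of \cite{BDM}. It carries a cylindrical Brownian motion $\beta$ on a separable Hilbert space $H$, and an independent Poisson random measure $\bar N$ on $\X_T\times[0,\infty)$ with intensity $\nu_T\otimes dr$. For predictable $\varphi\ge0$, set
$$
N^\varphi(dt\,dv)=\int_0^\infty1_{[0,\varphi(t,v)]}(r)\,\bar N(dt\,dv\,dr),\qquad \widetilde N^\varphi=N^\varphi-\varphi\,\nu_T.
$$

A \emph{control} is a pair $q=(f,g)$ with $f\in L^2([0,T],H)$ and $g:\X_T\to[0,\infty)$ measurable. With $l(g)=g\log g-g+1$, its cost on an interval $J$ is
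$$
L_J(q)=\frac12\int_J\|f\|^2dt+\int_{J\times\X}l(g)\,d\nu_T.
$$
Let $\bar S^N$ be the set of controls for which both terms of $L_{[0,T]}(q)$ are at most $N$, and let $\mathbb S=\bigcup_N\bar S^N$. The set $\bar S^N$ is compact for weak convergence of $f$ and vague convergence of $g\nu_T$ \cite{BCD}. Let $\mathcal U^N$ be the set of predictable $\bar S^N$-valued controls $(\psi,\varphi)$ with the following property: for some $n\in\mathbb N$ and some compact $\mathbb K\subset\X$, we have $1/n\le\varphi\le n$, and $\varphi=1$ for $v\notin\mathbb K$.

\subsection{A General Criterion}

\begin{thm}[\cite{BDM,BCD}; \cite{MSZ,LSZZ}]\label{criterion}
Let $X^\epsilon=\mathcal G^\epsilon(\sqrt\epsilon\beta,\epsilon N^{\epsilon^{-1}})$, where the $\mathcal G^\epsilon$ are measurable maps into a Polish space $\mathbb U$. Let $q\mapsto X^q$ be a map from $\mathbb S$ to $\mathbb U$. Suppose that for every $N$:

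a. the map $q\mapsto X^q$ is continuous on $\bar S^N$;

b. for any $q_\epsilon=(\psi_\epsilon,\varphi_\epsilon)\in\mathcal U^N$, the distance between $X^{q_\epsilon}$ and
$$
\widetilde X^\epsilon=\mathcal G^\epsilon\Big(\sqrt\epsilon\beta+\int_0^\cdot\psi_\epsilon\,ds,\ \epsilon N^{\epsilon^{-1}\varphi_\epsilon}\Big)
$$
tends to $0$ in probability as $\epsilon\to0$.

\noindent Then $\{X^\epsilon\}$ satisfies the LDP with rate function
\begin{equation}\label{rate}
I(\phi)=\inf\{L_{[0,T]}(q):q\in\mathbb S,\ X^q=\phi\},\qquad\inf\emptyset=\infty.
\end{equation}
\end{thm}

\subsection{SPDEs}

Let $V$ be a separable Hilbert space, continuously and densely embedded in $H$. Let $\A:V\to V'$ be bounded and linear, with
$$
2\langle\A u,u\rangle+\lambda_0\|u\|^2\ge\alpha\|u\|_V^2,\qquad u\in V,
$$
for some $\alpha>0$ and $\lambda_0\ge0$. Then $-\A$ generates a strongly continuous semigroup $S_t$ on $H$, whose generator has domain $D(\A)=\{u\in V:\A u\in H\}$.

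Let $\sigma:[0,T]\times V\to L_2(H)$ and $G:[0,T]\times V\times\X\to H$ be Borel maps, extended by zero to $u\in H\setminus V$. The following condition is assumed throughout.

\begin{con}\label{basic}
There are a nonnegative $K\in L^1([0,T])$ and $C_1>0$ such that, with $\mathcal E_t(u)=K(t)\|u\|^2+\|u\|_V^2$, for a.e.\ $t$ and all $u,w\in V$,
\begin{gather*}
\|\sigma(t,0)\|_{L_2(H)}^2+\int_\X\|G(t,0,v)\|^2\nu(dv)\le K(t),\\
\|\sigma(t,u)-\sigma(t,w)\|_{L_2(H)}^2+\int_\X\|G(t,u,v)-G(t,w,v)\|^2\nu(dv)\le C_1\mathcal E_t(u-w).
\end{gather*}
\end{con}

For a path $x$ and an interval $J$, put
$$
\nn{x}_J^2=\sup_{t\in J}\|x_t\|^2+\int_J\mathcal E_t(x_t)\,dt,\qquad \nn{x}=\nn{x}_{[0,T]}.
$$
The space $\mathcal C=C([0,T],H)\cap L^2([0,T],V)$ is a Banach space under $\nn\cdot$. The space $\mathbb U=D([0,T],H)\cap L^2([0,T],V)$, with the sum of the two metrics, is Polish. We abbreviate $(t,v)\mapsto G(t,x_t,v)$ to $G(x)$, and likewise for $\sigma$.

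Write $(S*M)_t=\int_0^tS_{t-s}\,dM_s$ for the solution of $dZ=-\A Z\,dt+dM$, $Z_0=0$. Write $\RR F$ for $S*M$ when $dM=F\,dt$. There is a constant $C_0\ge1$ such that
\begin{gather}
\nn{S_{\cdot-s}u}_{[s,T]}\le C_0\|u\|,\qquad \nn{S*M}_{[0,t]}\le C_0\Var_{[0,t]}M,\label{lin1}\\
\E\nn{S*M}^2\le C_0^2\,\E\|M_T\|^2\quad\text{for square integrable martingales $M$ with $M_0=0$.}\label{lin2}
\end{gather}
The first bound is the energy inequality, and the second follows from it by Minkowski's inequality. The third follows from It\^o's formula and the Burkholder--Davis--Gundy inequality \cite{GK,G}.

Fix $X_0\in H$. A solution of (\ref{SPDE}) is an adapted process with paths in $\mathbb U$ that satisfies (\ref{SPDE}) in $V'$. Let $\epsilon\le\epsilon_0:=1\wedge(2C_0^2C_1)^{-1}$. By (\ref{lin2}), the Picard map is a contraction for the norm $(\E\nn\cdot^2)^{1/2}$. So there is a solution, and
\begin{equation}\label{moment}
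\sup_{\epsilon\le\epsilon_0}\E\nn{X^\epsilon}^2<\infty,\qquad \E X^\epsilon_t=S_tX_0.
\end{equation}
The same estimate with stopping gives pathwise uniqueness. Hence $X^\epsilon=\mathcal G^\epsilon(\sqrt\epsilon\beta,\epsilon N^{\epsilon^{-1}})$ for a measurable map $\mathcal G^\epsilon$ with values in $\mathbb U$.

\section{Large Deviation Principle}

For $q=(f,g)\in\mathbb S$ and a path $x$, put
$$
b_q(x)_t=\sigma(t,x_t)f(t)+\int_\X G(t,x_t,v)\,(g(t,v)-1)\,\nu(dv).
$$
The rate function will be defined through the controlled equation $x'=-\A x+b_q(x)$, $x_0=X_0$, that is,
\begin{equation}\label{skeleton}
x=S_\cdot X_0+\RR\,b_q(x).
\end{equation}

\begin{con}[Exponential Integrability]\label{EI}\mbox{}

(1) There is $\delta>0$ such that, for a.e.\ $t$ and all distinct $u,w\in V$,
$$
\int_\X\Phi\Big(\delta\,\frac{\|G(t,u,v)-G(t,w,v)\|}{\|u-w\|}\Big)\nu(dv)\le\frac{\mathcal E_t(u-w)}{\|u-w\|^2}.
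$$

(2) For all $u\in V$ and $r>0$, $\displaystyle\int_{\X_T}\Phi(r\|G(t,u,v)\|)\,d\nu_T<\infty$.
\end{con}

We shall use two inequalities, valid for $s,g\ge0$ and $0\le\theta\le1$:
\begin{equation}\label{young}
\Phi(\theta s)\le\theta^2\Phi(s),\qquad s\,|g-1|\le\Phi(s)+l(g).
\end{equation}
The first is seen from the power series. The second is Young's inequality combined with $\Phi(-s)\le\Phi(s)$. By the first, a constant factor on the right of (1) can be removed by decreasing $\delta$. The function $K$ may of course be enlarged.

\begin{remark}\label{old}
Suppose that $\|G(t,u,v)\|\le h_0(t,v)(1+\|u\|)$ and $\|G(t,u,v)-G(t,w,v)\|\le h_1(t,v)\|u-w\|$. Suppose also that there is $\delta>0$ such that $e^{\delta h_1}$, and $e^{rh_0}$ for all $r$, are integrable on every set of finite measure. This is implied by the assumptions of \cite{YZZ} and by those of \cite{WZZ}. We check that it implies Condition \ref{EI}.

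We have $\nu_T(h_1>a)<\infty$ for some $a$. Otherwise there would be disjoint sets $E_n\subset\{h_1>n/\delta\}$ of measure $2^{-n}$, and $e^{\delta h_1}$ would not be integrable on their union. On $\{h_1\le a\}$, use $\Phi(\delta s)\le Cs^2$ for $s\le a$, together with Condition \ref{basic}. The rest of the integral in (1) is at most $\int_\X1_{\{h_1>a\}}e^{\delta h_1}d\nu$, which is integrable in $t$ and can be added to $K$. Part (2) follows in the same way.
\end{remark}

For $\xi:\X_T\to H$, define the Orlicz norm
$$
\|\xi\|_\Phi=\inf\Big\{\rho>0:\int_{\X_T}\Phi(\|\xi\|/\rho)\,d\nu_T\le1\Big\}.
$$
By (\ref{young}),
\begin{equation}\label{holder}
\int_{\X_T}\|\xi\|\,|g-1|\,d\nu_T\le(1+N)\|\xi\|_\Phi,\qquad(f,g)\in\bar S^N.
\end{equation}
Let $\mathcal M$ be the space of $\xi$ such that $\Phi(r\|\xi\|)$ is integrable for every $r$. By convexity of $\Phi$, it is closed for $\|\cdot\|_\Phi$. By dominated convergence, $\|\xi_n\|_\Phi\to0$ whenever $\xi_n\to0$ a.e.\ and the $\xi_n$ are dominated by an element of $\mathcal M$. Also, for $\xi\in\mathcal M$ we have $\|\xi1_E\|_\Phi\to0$ as $\nu_T(E)\to0$.

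The first lemma shows that the dissipation controls the unbounded coefficients. Put
$$
\Delta_J(q;x,y)=\int_J\|(\sigma(x)-\sigma(y))f\|\,dt+\int_{J\times\X}\|G(x)-G(y)\|\,|g-1|\,d\nu_T.
$$
This quantity dominates $\int_J\|b_q(x)-b_q(y)\|\,dt$.

\begin{lem}\label{lip}
Assume Condition \ref{EI}(1). Let $x,y$ be measurable paths with $\nn x_J,\nn y_J<\infty$.

a) $\|1_{J\times\X}(G(x)-G(y))\|_\Phi\le\delta^{-1}\nn{x-y}_J$.

b) There is $\eta>0$, depending only on $C_0$, $C_1$ and $\delta$, such that
$$
\Delta_J(q;x,y)\le\frac1{10C_0}\nn{x-y}_J\qquad\text{whenever }L_J(q)\le\eta.
$$
\end{lem}

\begin{proof}
Let $z=x-y$ and $\rho=\nn z_J$. We may assume $\rho>0$. For $0<\theta\le1$, apply the first inequality in (\ref{young}) with the factor $\theta\|z_t\|/\rho\le1$. This gives
$$
\int_{J\times\X}\Phi\Big(\frac{\theta\delta}{\rho}\|G(x)-G(y)\|\Big)d\nu_T\le\frac{\theta^2}{\rho^2}\int_J\mathcal E_t(z_t)\,dt\le\theta^2.
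$$
Taking $\theta=1$ proves a).

By the second inequality in (\ref{young}), the jump term of $\Delta_J$ is at most $\rho\,(\theta^2+L_J(q))/(\theta\delta)$. By Condition \ref{basic} and the Cauchy--Schwarz inequality, the other term is at most $\rho\,(2C_1L_J(q))^{1/2}$. So if $L_J(q)\le\theta^2$, then $\Delta_J\le\theta\,(2/\delta+\sqrt{2C_1})\,\rho$. Choose $\theta$ small and put $\eta=\theta^2$.
\end{proof}

\begin{lem}\label{heart}
Assume Condition \ref{EI}. Then $G(x)\in\mathcal M$ for every $x\in\mathcal C$. Moreover, for every compact $\mathcal K\subset\mathcal C$ and every $N$,
$$
\gamma(a):=\sup_{x\in\mathcal K}\ \sup_{(f,g)\in\bar S^N}\int_{\{g>a\}}\|G(x)\|\,g\,d\nu_T\longrightarrow0\qquad\text{as }a\to\infty.
$$
\end{lem}

\begin{proof}
Let $x^n$ be the step function obtained by averaging $x$ over $2^n$ equal subintervals of $[0,T]$. It takes finitely many values, all in $V$, so $G(x^n)\in\mathcal M$ by Condition \ref{EI}(2). Also $x^n\to x$ uniformly in $H$ and in $L^2([0,T],V)$, so $\nn{x^n-x}\to0$. By Lemma \ref{lip} a) and the closedness of $\mathcal M$, we get $G(x)\in\mathcal M$.

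For $a\ge2$ we have $g\le2|g-1|$ on $\{g>a\}$, and $\nu_T(g>a)\le N/l(a)$. By (\ref{holder}), the integral in $\gamma(a)$ is at most $2(1+N)\|G(x)1_{\{g>a\}}\|_\Phi$. For fixed $x$, this tends to $0$ uniformly in $g$. The convergence is also uniform in $x\in\mathcal K$, because $G(\mathcal K)$ is compact in $\mathcal M$ by Lemma \ref{lip} a).
\end{proof}

\begin{thm}\label{wp}
Assume Condition \ref{EI}, and let $q\in\bar S^N$. Then (\ref{skeleton}) has a unique solution $X^q\in\mathcal C$. If $x,z\in\mathcal C$ and $x=S_\cdot X_0+\RR\,b_q(x)+z$, then
\begin{equation}\label{stab}
\nn{x-X^q}\le2^n\nn z,\qquad n=\lfloor2N/\eta\rfloor+1.
\end{equation}
\end{thm}

\begin{proof}
By Condition \ref{basic}, Lemma \ref{heart} and (\ref{holder}), $b_q$ maps $\mathcal C$ into $L^1([0,T],H)$. Let
$$
t_j=T\wedge\inf\{t:L_{[0,t]}(q)\ge j\eta\},\qquad 0\le j\le n.
$$
Then $t_0=0$, $t_n=T$, and each $J_j=[t_{j-1},t_j]$ has cost at most $\eta$. For $u\in H$, consider the map
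$$
x\mapsto S_{\cdot-t_{j-1}}u+\int_{t_{j-1}}^\cdot S_{\cdot-s}\,b_q(x)_s\,ds.
$$
By (\ref{lin1}) and Lemma \ref{lip} b), it is a contraction on $C(J_j,H)\cap L^2(J_j,V)$. Solving on $J_1,\dots,J_n$ in turn gives existence and uniqueness.

For (\ref{stab}), put $d_j=\nn{x-X^q}_{[0,t_j]}$. The same two estimates give
\begin{equation}\label{recursion}
d_j\le\nn z+\frac12\sum_{i=1}^jd_i.
\end{equation}
Hence $d_j\le2\nn z+\sum_{i<j}d_i$, and $d_j\le2^j\nn z$ by induction.
\end{proof}

Our first main result is the following.

\begin{thm}\label{main}
Assume Conditions \ref{basic} and \ref{EI}. For every $X_0\in H$, the solutions $\{X^\epsilon\}$ of (\ref{SPDE}) satisfy the LDP on $D([0,T],H)\cap L^2([0,T],V)$. The rate function is (\ref{rate}), with $X^q$ given by Theorem \ref{wp}.
\end{thm}

By the contraction principle, the LDP then holds on $D([0,T],H)$ as well. To prove the theorem we verify the hypotheses of Theorem \ref{criterion}. Part a is Proposition \ref{parta}, and part b is Theorem \ref{partb}. Condition \ref{EI} is in force for the rest of this section.

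\begin{prp}\label{parta}
If $q_k=(f_k,g_k)\to q=(f,g)$ in $\bar S^N$, then $\nn{X^{q_k}-X^q}\to0$.
\end{prp}

\begin{proof}
Let $x=X^q$ and
$$
F_k=b_{q_k}(x)-b_q(x)=\sigma(x)(f_k-f)+\int_\X G(x)(g_k-g)\,d\nu.
$$
The path $x$ solves the equation with control $q_k$, up to the error $z=-\RR F_k$. By (\ref{stab}), it is enough to show that $\nn{\RR F_k}\to0$.

By (\ref{lin1}) and (\ref{holder}), for every $k$,
$$
\nn{\RR F_k}\le C\big(\|\sigma(x)\|_{L^2([0,T],L_2(H))}+\|G(x)\|_\Phi\big),
$$
and the same bound holds with any other pair of functions in place of $\sigma(x)$ and $G(x)$. We may therefore approximate these two functions in the indicated norms.

Choose an orthonormal basis of $H$ contained in $D(\A)$, and project onto finitely many basis vectors. Next truncate $G(x)$, restrict it to a compact set, and apply Lusin's theorem. These steps converge in $\|\cdot\|_\Phi$ by dominated convergence, because $G(x)\in\mathcal M$. By linearity, we are reduced to the case $F_k=a_k'\,e$, where $e\in D(\A)$ and
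$$
a_k(t)=\int_0^t\langle\psi,f_k-f\rangle\,ds+\int_{[0,t]\times\X}\phi\,(g_k-g)\,d\nu_T,
$$
with $\psi\in L^2([0,T],H)$ and $\phi\in C_c(\X_T)$.

For each $t$ we have $a_k(t)\to0$, because $q_k\to q$ and $g\nu_T$ does not charge $\{t\}\times\X$. The $a_k$ are equicontinuous, by the Cauchy--Schwarz inequality and (\ref{holder}). Hence $a_k\to0$ uniformly. Integration by parts gives $\RR F_k=a_ke-\RR(a_k\A e)$, and both terms tend to $0$ in $\nn\cdot$.
\end{proof}

Let $q_\epsilon=(\psi_\epsilon,\varphi_\epsilon)\in\mathcal U^N$. By Girsanov's theorem (see \cite[Lemma 2.3]{BDM} and \cite[Lemma 7.1]{BPZ}), the process $\widetilde X^\epsilon$ of Theorem \ref{criterion} satisfies
\begin{equation}\label{controlled}
\widetilde X^\epsilon=S_\cdot X_0+\RR\,b_{q_\epsilon}(\widetilde X^\epsilon)+S*M,
\end{equation}
where
$$
M_t=\sqrt\epsilon\int_0^t\sigma(s,\widetilde X^\epsilon_s)\,d\beta(s)+\epsilon\int_0^t\!\int_\X G(s,\widetilde X^\epsilon_{s-},v)\,\widetilde N^{\epsilon^{-1}\varphi_\epsilon}(ds\,dv).
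$$
We cannot bound the quadratic variation of $M$ uniformly over the controls. Instead, we treat the jumps that occur where $\varphi_\epsilon$ is large in the same way as the drift.

\begin{thm}\label{partb}
For any $q_\epsilon\in\mathcal U^N$, $\nn{\widetilde X^\epsilon-X^{q_\epsilon}}\to0$ in probability as $\epsilon\to0$.
\end{thm}

\begin{proof}
Write $x=\widetilde X^\epsilon$ and $y=X^{q_\epsilon}$. By Proposition \ref{parta}, $y$ takes values in the compact set $\mathcal K=\{X^q:q\in\bar S^N\}$. It is adapted, since $X^q$ on $[0,t]$ depends only on $q$ on $[0,t]$. Put
$$
R=1+\sup_{\phi\in\mathcal K}\nn\phi,\qquad d(t)=\nn{x-y}_{[0,t]},\qquad\tau=T\wedge\inf\{t:d(t)>1\}.
$$
Then $\int_0^\tau\mathcal E_t(x_t)\,dt\le R^2$. By right continuity, $d(T)\wedge1=d(\tau)\wedge1$.

Fix $a\ge2$. Write $M_{\cdot\wedge\tau}=M^1+M^2$, where $M^2$ is the part of the Poisson integral taken over $\{\varphi_\epsilon>a\}$. By Condition \ref{basic},
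$$
\E\|M^1_T\|^2\le2\epsilon a\,(\|K\|_{L^1}+C_1R^2).
$$
So (\ref{lin2}) gives $\E\nn{S*M^1}\le C\sqrt{\epsilon a}$.

The process $M^2$ has finite variation. Let $\gamma$ be the function of Lemma \ref{heart}. For any stopping time $\varsigma\le\tau$,
\begin{align*}
\E\Var_{[0,\varsigma]}M^2&\le2\,\E\int_0^\varsigma\!\int_\X\|G(x)\|\,\varphi_\epsilon1_{\{\varphi_\epsilon>a\}}\,d\nu\,dt\\
&\le2\gamma(a)+4\,\E\,\Delta_{[0,\varsigma]}(q_\epsilon;x,y).
\end{align*}
Here we used $\|G(x)\|\le\|G(y)\|+\|G(x)-G(y)\|$, and $\varphi_\epsilon\le2|\varphi_\epsilon-1|$ on $\{\varphi_\epsilon>a\}$. Subtract (\ref{skeleton}) from (\ref{controlled}) and apply (\ref{lin1}). This yields
\begin{equation}\label{dsigma}
\E\,d(\varsigma)\le\kappa+5C_0\,\E\,\Delta_{[0,\varsigma]}(q_\epsilon;x,y),\qquad\kappa=C\sqrt{\epsilon a}+2C_0\gamma(a).
\end{equation}

Let $n$ be as in (\ref{stab}), and define the stopping times
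$$
\tau_j=\tau\wedge\inf\{t:L_{[0,t]}(q_\epsilon)\ge j\eta\},\qquad0\le j\le n.
$$
Then $\tau_n=\tau$. Apply Lemma \ref{lip} b) pathwise on the open interval $(\tau_{i-1},\tau_i)$, on which $d\le1$. It shows that this interval contributes at most $(d(\tau_i)\wedge1)/(10C_0)$ to $\Delta$. With $d_j=\E[d(\tau_j)\wedge1]$, the bound (\ref{dsigma}) becomes
$$
d_j\le\kappa+\frac12\sum_{i=1}^jd_i.
$$
As after (\ref{recursion}), we conclude that $\E[d(T)\wedge1]=d_n\le2^n\kappa$. Let $\epsilon\to0$ and then $a\to\infty$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Necessity of the Conditions}

Consider an affine coefficient $\hat G(u,v)=G_0(v)+B(v)u$. Here $B(v):V\to H$ is a bounded linear operator for each $v$, and $\hat G$ is jointly measurable. We say that $G$ is \emph{comparable} to $\hat G$ if, for some $C$ and all $t,u,w,v$,
\begin{equation}\label{comp}
\begin{gathered}
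\|\hat G(u,v)\|\le\|G(t,u,v)\|\le C\|\hat G(u,v)\|,\\
\|G(t,u,v)-G(t,w,v)\|\le C\|B(v)(u-w)\|.
\end{gathered}
\end{equation}
The basic case is $G=\hat G$. On an $L^2$ space one may also take $G=\phi(\hat G)$, where $\phi$ is a Lipschitz function with $\phi(0)=0$ and $|\phi(s)|\ge|s|$. By (\ref{comp}) and Condition \ref{basic},
\begin{equation}\label{L2}
\int_\X\|G_0(v)\|^2\nu(dv)<\infty,\qquad\int_\X\|B(v)u\|^2\nu(dv)\le C\|u\|_V^2.
\end{equation}
Nothing beyond Condition \ref{basic} is assumed about $\sigma$.

\begin{thm}\label{iff}
Assume Condition \ref{basic}, and let $G$ be comparable to $\hat G$. The following statements are equivalent.

(i) For every $X_0\in H$, $\{X^\epsilon\}$ satisfies the LDP on $\mathbb U$ with the rate function (\ref{rate}).

(ii) For a non-meagre set of $X_0\in H$, $\{X^\epsilon\}$ satisfies the LDP on $D([0,T],H)$ with some rate function.

(iii) There is $\delta>0$ such that
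\begin{equation}\label{B1}
\sup_{u\in V,\ \|u\|=1}\ \frac1{\|u\|_V^2}\int_\X\Phi(\delta\|B(v)u\|)\,\nu(dv)<\infty,
\end{equation}
and
\begin{equation}\label{B2}
\int_\X\Phi(r\|\hat G(u,v)\|)\,\nu(dv)<\infty\qquad\text{for all }u\in V,\ r>0.
\end{equation}

(iv) Condition \ref{EI} holds.
\end{thm}

The proof rests on two lemmas. The first compares the probability of one large jump with the tail of $\hat G$ along the unperturbed trajectory.

\begin{lem}\label{onejump}
Suppose that $\{X^\epsilon\}$, started at $u\in H$, satisfies the LDP on $D([0,T],H)$ with some rate function. Then for every $r>0$ there is $s\in(0,T]$ such that
\begin{equation}\label{traj}
\int_0^s\!\int_\X\Phi(r\|\hat G(S_tu,v)\|)\,\nu(dv)\,dt<\infty.
\end{equation}
\end{lem}

\begin{proof}
Let $F_s$ be the closure of the set of paths that have a jump of norm greater than $1$ in $(0,s]$. If $x^n\to x$ in the Skorokhod topology and $0<t_n\to0$, then both $x^n(t_n)$ and $x^n(t_n-)$ tend to $x(0)$. Hence $\bigcap_{s>0}F_s=\emptyset$.

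Let $\varsigma$ be the time of the first jump of $X^\epsilon$ of norm greater than $1$. By (\ref{nested}), there is $s>0$ such that
$$
p:=\PP(\varsigma\le s)\le e^{-12r/\epsilon}\qquad\text{for all small }\epsilon.
$$
Put $\xi(t,v)=\|G(t,X^\epsilon_{t-},v)\|$ and $Q^2=\E\int_{\X_T}\xi^2d\nu_T$. By (\ref{moment}), $Q$ is bounded uniformly in $\epsilon$.

An atom $(t,v)$ of $N^{\epsilon^{-1}}$ produces a jump of norm $\epsilon\,\xi(t,v)$. So the predictable set
$$
\Gamma=\{(\omega,t,v):t\le s\wedge\varsigma,\ \xi(t,v)>1/\epsilon\}
$$
contains exactly one atom if $\varsigma\le s$, and none otherwise. Taking expectations gives $(\PP\otimes\nu_T)(\Gamma)=\epsilon p$.

Since $\hat G$ is affine, (\ref{moment}) gives $\hat G(S_tu,v)=\E\hat G(X^\epsilon_{t-},v)$ for a.e.\ $(t,v)$. By (\ref{comp}), for a.e.\ $(t,v)\in[0,s]\times\X$,
$$
\|\hat G(S_tu,v)\|\le\E\,\xi(t,v)\le\frac1\epsilon+U_1(t,v)+U_2(t,v),
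$$
where $U_1=\E[\xi1_\Gamma]$ and $U_2=\E[\xi1_{\{\varsigma\le s\}}]$. The Cauchy--Schwarz inequality gives
$$
\int U_1\,d\nu_T\le Q\sqrt{\epsilon p},\qquad\int U_2^2\,d\nu_T\le Q^2p.
$$
By Chebyshev's inequality,
$$
\nu_T\{(t,v):t\le s,\ \|\hat G(S_tu,v)\|>3/\epsilon\}\le\epsilon Q\sqrt{\epsilon p}+\epsilon^2Q^2p\le Ce^{-6r/\epsilon}.
$$
Thus the set on which $\|\hat G(S_tu,v)\|>a$ has measure at most $Ce^{-2ra}$ for all large $a$. By (\ref{L2}) and (\ref{lin1}), $\hat G(S_\cdot u)$ is also square integrable. These two facts prove (\ref{traj}).
\end{proof}

The second lemma passes from trajectories to single vectors. It is essential here to obtain exactly the power $\|u\|_V^2$ in (\ref{B1}).

\begin{lem}\label{resolvent}
Suppose that, for some $c,s>0$,
\begin{equation}\label{adm}
\sup_{\|w\|\le1}\int_0^s\!\int_\X\Phi(c\|B(v)S_tw\|)\,\nu(dv)\,dt<\infty.
\end{equation}
Then (\ref{B1}) holds with $\delta=c/4$.
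\end{lem}

\begin{proof}
Let $\hat\A=\A+\lambda_0/2$. The semigroup $\hat S_t=e^{-\lambda_0t/2}S_t$ is contractive on $H$, and $\int_0^\infty\|\hat S_tw\|_V^2dt\le\|w\|^2/\alpha$. For $m\ge1$, put
$$
R_m=m(m+\hat\A)^{-1}=\int_0^\infty me^{-mt}\hat S_t\,dt.
$$
Let $\|w\|\le1$. Use Jensen's inequality, and then apply (\ref{adm}) to $\hat S_{is}w$ on each interval $[is,(i+1)s]$. This gives
\begin{equation}\label{res1}
\int_\X\Phi(c\|BR_mw\|)\,d\nu\le\int_0^\infty me^{-mt}\int_\X\Phi(c\|B\hat S_tw\|)\,d\nu\,dt\le Cm\sum_{i\ge0}e^{-is}\le Cm.
\end{equation}

For $u\in V$, the vector $z=u-R_mu$ solves $(m+\hat\A)z=\hat\A u$. Hence
$$
m\|z\|^2+\frac\alpha2\|z\|_V^2\le\langle\hat\A u,z\rangle.
$$
It follows that $\|z\|_V\le C\|u\|_V$ and $\|z\|\le C_2\|u\|_V/\sqrt m$ for a constant $C_2$. So $z\to0$ weakly in $V$ as $m\to\infty$, and then strongly by the same inequality.

Now let $\|u\|=1$. Put $m_0=1\vee9C_2^2\|u\|_V^2$ and $m_j=4^jm_0$, and note that $m_0\le C\|u\|_V^2$. The resolvent identity reads $R_{4m}-R_m=3R_m(1-R_{4m})$. It gives the expansion, convergent in $V$,
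$$
u=R_{m_0}u+\sum_{j\ge1}R_{m_{j-1}}w_j,\qquad w_j=3(u-R_{m_j}u),\qquad\|w_j\|\le2^{-j}.
$$
Put $\xi_0=\|BR_{m_0}u\|$ and $\xi_j=\|BR_{m_{j-1}}w_j\|$. Then $\|Bu\|\le\sum_{j\ge0}\xi_j$. By (\ref{res1}),
$$
\int_\X\Phi(c2^j\xi_j)\,d\nu\le C4^j\|u\|_V^2.
$$
Since $\Phi(a)\ge e^a/2$ for $a\ge2$, Chebyshev's inequality gives
$$
\nu(c2^j\xi_j>a+2j)\le C\,(4/e^2)^j\,e^{-a}\|u\|_V^2,\qquad a\ge2.
$$
These bounds are summable in $j$, and $\sum_{j\ge0}2^{-j}(a+2j)=2a+4$. Therefore
$$
\nu(c\|Bu\|>2a+4)\le Ce^{-a}\|u\|_V^2,\qquad a\ge2.
$$
Consequently the integral of $\Phi(c\|Bu\|/4)$ over $\{c\|Bu\|>8\}$ is at most $C\|u\|_V^2$. On the complement, $\Phi(c\|Bu\|/4)\le C\|Bu\|^2$, and (\ref{L2}) gives the same bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
The implication (iii)$\Rightarrow$(iv) follows from (\ref{comp}) and (\ref{young}). The implication (iv)$\Rightarrow$(i) is Theorem \ref{main}. The implication (i)$\Rightarrow$(ii) follows from the contraction principle and Baire's theorem.

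Assume (ii). Let $Z$ be the set of $u\in H$ for which the conclusion of Lemma \ref{onejump} holds. Then $Z$ is non-meagre. It is contained in the union of the sets
$$
Z_n=\Big\{u\in H:\int_0^{T/n}\!\int_\X\Phi(\|\hat G(S_tu,v)\|)\,\nu(dv)\,dt\le n\Big\}.
$$
The map $u\mapsto\hat G(S_\cdot u)$ is continuous from $H$ to $L^2(\nu_T;H)$, so each $Z_n$ is closed by Fatou's lemma. Hence some $Z_n$ contains a closed ball, with centre $u_0$ and radius $c>0$. For $\|w\|\le1$,
$$
c\,B(v)S_tw=\tfrac12\big[\hat G(S_t(u_0+cw),v)-\hat G(S_t(u_0-cw),v)\big].
$$
The convexity of $\Phi$ now gives (\ref{adm}), and Lemma \ref{resolvent} gives (\ref{B1}). In particular, $\hat G$ satisfies Condition \ref{EI}(1) with some $\delta>0$.

It remains to prove (\ref{B2}). Since $\hat G$ is affine and $\Phi$ is convex, $Z$ is an affine subspace of $H$. A proper closed affine subspace is nowhere dense, so $Z$ is dense.

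Fix $u\in V$ and $r>0$, and regard $u$ as a constant path. We have $\nn{S_\cdot u-u}_{[0,s]}\to0$ as $s\to0$. By (\ref{lin1}), we can therefore choose $u'\in Z$ close to $u$, and then $s>0$ small, so that
$$
\nn{S_\cdot u'-u}_{[0,s]}\le\frac{\delta}{2r},\qquad\int_0^s\!\int_\X\Phi(2r\|\hat G(S_tu',v)\|)\,\nu(dv)\,dt<\infty.
$$
By Lemma \ref{lip} a), applied to $\hat G$,
$$
\int_0^s\!\int_\X\Phi(2r\|\hat G(S_tu',v)-\hat G(u,v)\|)\,\nu(dv)\,dt\le1.
$$
Convexity gives $s\int_\X\Phi(r\|\hat G(u,v)\|)\,\nu(dv)<\infty$, which is (\ref{B2}).
\end{proof}

\section{Examples}

In the first two examples, $\sigma$ is any coefficient allowed by Condition \ref{basic}. In particular, it may depend on $\nabla u$.

\begin{exmp}[Random shifts]
Let $H=L^2(\mathbb R^d)$, $V=H^1(\mathbb R^d)$ and $\A=-\Delta$. Let $\nu$ be any L\'evy measure on $\X=\mathbb R^d\setminus\{0\}$. For a Lipschitz function $\phi$ with $\phi(0)=0$, put
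$$
G(u,v)=\phi\big(u(\cdot+v)-u\big).
$$
Then
$$
\|G(u,v)-G(w,v)\|\le C\min\big(\|u-w\|,\ |v|\,\|\nabla(u-w)\|\big).
$$
This gives Condition \ref{basic}. It also gives Condition \ref{EI}, since $\Phi(s)\le Cs^2$ on bounded intervals. So the LDP holds.

If $\phi(s)=s$ and $\nu(dv)=|v|^{-d-\gamma}dv$ with $0<\gamma<2$, then $\int\|G(u,v)\|^2\nu(dv)$ is a multiple of $\|(-\Delta)^{\gamma/4}u\|^2$. The assumptions of \cite{YZZ,WZZ} therefore fail. Thus, for infinite $\nu$, the noise may have any order below one in the mean-square sense.
\end{exmp}

\begin{exmp}[The logarithmic threshold]
Let $G(u,v)=h(v)Bu$, where $B:V\to H$ is bounded and $h$ is real valued. Put $\Psi(s)=\int\Phi(s|h|)\,d\nu$.

Suppose first that $\nu$ is finite and that $h$ is bounded and not a.e.\ zero. Then $\log\Psi(s)$ is of order $s$ for large $s$. By Theorem \ref{iff}, the LDP holds for all $X_0$ if and only if
$$
\|Bu\|\le C\log(e+\|u\|_V)\qquad\text{for all $u\in V$ with }\|u\|=1.
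$$
Suppose next that $\nu$ is the standard Gaussian law and $h(v)=v$. Then $\log\Psi(s)$ is of order $s^2$, and the logarithm is replaced by its square root.

On the torus, take $H=L^2$, $V=H^1$, $\A=-\Delta$ and $B=\log^\gamma(e-\Delta)$ with $\gamma>0$. The LDP holds for all $X_0$ exactly when $\gamma\le1$ in the first case, and exactly when $\gamma\le1/2$ in the second. Sufficiency follows from Jensen's inequality, because $\lambda\mapsto\log^{2\gamma}(e+\lambda)$ is concave for $\gamma\le1$. Necessity follows by testing on Fourier modes. The same test shows that, for $B=\partial_{x_1}$ and for $B=(-\Delta)^\gamma$ with $0<\gamma\le1/2$, the LDP fails for a residual set of initial values.
\end{exmp}

The last example shows that the failure is not caused only by rough initial values.

\begin{exmp}[Transport noise]\label{transport}
Let $H=L^2(\mathbb R/2\pi\mathbb Z)$, and let $P^\epsilon$ be a Poisson process of rate $1/\epsilon$. Let $G_0$ be the smooth function with Fourier coefficients $e^{-\sqrt{|k|}}$. Consider
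$$
dX^\epsilon=\partial_x^2X^\epsilon\,dt+(\partial_xX^\epsilon_{-}+G_0)\,(\epsilon\,dP^\epsilon-dt).
$$
Conditions \ref{basic} and \ref{EI}(2) hold. We claim that there is no $X_0\in H$ for which $\{X^\epsilon\}$ satisfies an LDP on $D([0,T],H)$.

For a large integer $k$, put $\epsilon=1/k$, $\gamma=e^{-\sqrt k}$, $s=k^{-1/2}$ and $n=\lceil4\sqrt k\rceil$. Consider the event that $P^\epsilon$ has no jump in $(0,s]$ and exactly $n$ jumps in $(s,s+k^{-3}]$. Its probability is
$$
e^{-k(s+k^{-3})}\,k^{-2n}/n!=\exp\big(-O(\sqrt k\log k)\big)=e^{-o(1/\epsilon)}.
$$
Let $\xi$ be the $k$-th Fourier coefficient of $X^\epsilon$, and put $\zeta=ik\xi+\gamma$. Between jumps,
$$
\xi'=-(k^2+ik)\xi-\gamma,\qquad\zeta'=-k^2(\zeta-\gamma)-ik\zeta.
$$
At each jump, $\zeta$ is multiplied by $1+i$.

On our event, $|\xi_s|\le\gamma/k^2+e^{-k^{3/2}}|\xi_0|$, so $\zeta_s=\gamma(1+o(1))$. As long as $|\zeta|\ge\gamma/2$, we have $|\zeta|'\ge-3k^2|\zeta|$ between jumps. Thus, on $(s,s+k^{-3}]$, the continuous motion reduces $|\zeta|$ by at most the factor $e^{-3/k}$. For large $k$ it follows that
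$$
|\zeta_{s+k^{-3}}|\ge2^{n/2}\gamma/2\ge\tfrac12(4/e)^{\sqrt k}.
$$
Therefore, for every $R$,
$$
\epsilon\log\PP\Big(\sup_{t\le T}\|X^\epsilon_t\|\ge R\Big)\to0\qquad\text{along }\epsilon=1/k.
$$
This contradicts (\ref{nested}). Since the Fourier coefficient exceeds every power of $k$, the LDP also fails on $D([0,T],H^{-r})$ for every $r>0$.
\end{exmp}

\end{document}
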